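\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks,unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\nut}{\nu_2}

\title{A Short Proof of the Balister--Gy\H{o}ri--Schelp Conjecture\\
on Perfect Matchings with Prescribed Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balister, Gy\H{o}ri and Schelp conjectured, and Zabokritskiy recently proved,
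that for $n\ge2$ any $2^{n-1}$ nonzero vectors of $\F^n$ with sum zero can be
prescribed as the differences in a partition of $\F^n$ into pairs.  We give a
short proof.  It rests on the expansion of a determinant by cycles and on the
fact that a set of even size has an odd number of partitions into pairs.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an integer $n\ge2$, and write $V\coloneqq\F^n$ and $M\coloneqq2^{n-1}$.
Let $d_1,\dots,d_M$ be nonzero vectors of $V$, some of which may be equal.  A
\emph{realization} of this list is a partition of $V$ into $M$ pairs
$\{y_i,y_i+d_i\}$, where $1\le i\le M$.

If there is a realization, then adding up the elements of $V$ pair by pair
gives $\sum_id_i=\sum_{v\in V}v=0$.  The conjecture of Balister, Gy\H{o}ri and
Schelp~\cite{BGS} says that this is the only obstruction.  For lists that avoid
a hyperplane it follows from a theorem of Hall~\cite{Hall}, and further cases
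were settled in~\cite{GK,Kovacs,FourEight,TwoHole}.  The general case is due
to Zabokritskiy~\cite{Z}.  Our purpose is to give it a simpler proof.

\begin{theorem}\label{thm:main}
For $n\ge2$ and $M=2^{n-1}$, nonzero vectors $d_1,\dots,d_M\in\F^n$ admit a
realization exactly when their sum is zero.
\end{theorem}

The theorem implies the functional batch conjecture of Zhang, Etzion and
Yaakobi~\cite{ZEY}.  This is explained in~\cite{EZ}, whose appendix also gives
an account of the proof from~\cite{Z}.  We know of no other earlier proof.

We keep the strategy of~\cite{TwoHole,Z}, which is to show that a signed count
is nonzero by finding its $2$-adic valuation.  From~\cite{Z} we also take the
even flag, the signed translation matrices, the comparison of one set partition
with all the others, and the idea of exchanging two labels of equal height.
Two parts of the argument are new.  First, we project the problem onto a
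hyperplane and count cycle covers there.  The count is then a sum of products
of traces directly from its definition, so the Pfaffian, the reference matrix
and the formal logarithms of~\cite{Z} are not needed.  Second, the core
of~\cite{Z}, which sorts orderings into binary trees and forests and passes
through a chain of families of good trees, is replaced by one averaging
identity (Lemma~\ref{lem:pairing}).  This identity gives the required
divisibility by induction, and it gives the required parity by allowing us to
delete the labels two at a time.  No result of the cited papers is assumed.

Section~\ref{sec:count} defines the signed count and shows that it certifies a
realization.  Section~\ref{sec:traces} reduces its valuation to a statement on
the average sign of a reordered product, and Section~\ref{sec:pairings} proves
that statement.  Section~\ref{sec:conclusion} relates our count to the one
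in~\cite{Z}.

\section{The signed count of cycle covers and its valuation}\label{sec:count}

We refer to the elements of $[M]\coloneqq\{1,\dots,M\}$ as \emph{labels}, and
write $\nut$ for the $2$-adic valuation of rational numbers, with
$\nut(0)=+\infty$.

\subsection{Realizations from the terms of a determinant}

Let $e_1,\dots,e_n$ be a basis of $V$, and let $H$ be the span of
$e_1,\dots,e_{n-1}$, so that $|H|=M$.  The \emph{height} $h_i$ of the label $i$
is the position of the last nonzero coordinate of $d_i$.  Let $a_i\in H$ be the
projection of $d_i$ along $e_n$, let $\eta_i\colon H\to\F$ be the restriction
to $H$ of the $h_i$-th coordinate, and put $r_i\coloneqq\eta_i(a_i)$.  Then
$r_i=1$ if $h_i<n$ and $r_i=0$ if $h_i=n$.  In both cases
\begin{equation}\label{eq:lift}
  d_i=a_i+(r_i+1)e_n .
\end{equation}

For $a\in H$ and a linear functional $\beta\colon H\to\F$, let $W(a,\beta)$ be
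the integer matrix, indexed by $H\times H$, that has the entry
$(-1)^{\beta(x)}$ in position $(x,x+a)$ for each $x\in H$ and zeros elsewhere.
Put $B_i\coloneqq W(a_i,\eta_i)$ and define the \emph{signed count}
\begin{equation}\label{eq:D}
  D\coloneqq\sum_{x\in H^M}\det\bigl(B_i(x_i,x_j)\bigr)_{i,j\in[M]}
  =\sum_{x\in H^M}\ \sum_{\sigma\in\mathfrak S_M}\sgn(\sigma)
   \prod_{i=1}^MB_i(x_i,x_{\sigma(i)}).
\end{equation}

\begin{lemma}[Certificate]\label{lem:certificate}
If $D\ne0$, then the list has a realization.
\end{lemma}

\begin{proof}
If two of the $x_i$ coincide, the determinant in~\eqref{eq:D} has two equal
columns.  We may therefore assume that $x_1,\dots,x_M$ enumerate $H$.  A
nonzero term then has $x_{\sigma(i)}=x_i+a_i$ for all $i$, that is, the
labelled arrows $x_i\to x_i+a_i$ cover $H$ by disjoint cycles.  Each such
\emph{cycle cover} contributes $\sgn(\sigma)\prod_i(-1)^{\eta_i(x_i)}$ to $D$.

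Call a cycle $C$ of $\sigma$ \emph{twisted} if $\sum_{i\in C}r_i=1$ in $\F$.
Reversing the arrows of $C$, that is, replacing $x_i$ by $x_i+a_i$ for
$i\in C$, gives a cycle cover whose cycles have the same label sets as before.
It multiplies the contribution by $(-1)^{\sum_{i\in C}r_i}$.  Hence the covers
with a twisted cycle cancel in pairs: reverse the twisted cycle whose smallest
label is least.

Since $D\ne0$, some cover has no twisted cycle.  Going around each of its
cycles, we can choose $s_i\in\F$ with $s_{\sigma(i)}=s_i+r_i$ for all $i$.  Put
$y_i\coloneqq x_i+s_ie_n$.  By~\eqref{eq:lift},
\[
  y_i+d_i=x_{\sigma(i)}+(s_{\sigma(i)}+1)e_n=y_{\sigma(i)}+e_n .
\]
The $2M$ vectors $y_i$ and $y_i+e_n$ enumerate $V$, so the pairs
$\{y_i,y_i+d_i\}$ partition $V$.
\end{proof}

\subsection{Even flags and the choice of the basis}

Call the basis \emph{even} if each height is taken by an even number of labels.
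The next lemma and its proof are the even flag construction
of~\cite[Lemma~2.3]{Z}.

\begin{lemma}\label{lem:flag}
An even basis exists.
\end{lemma}

\begin{proof}
Suppose that $j\le n$, that $e_1,\dots,e_{j-1}$ have been chosen, and that an
even number of the $d_i$ lie outside their span $K$.  This holds for $j=1$.
There are oddly many cosets of $K$ other than $K$, so they cannot all contain
an odd number of the $d_i$.  Take $e_j$ in one that contains an even number.
The labels of height $j$ will be those with $d_i\in e_j+K$, and an even number
of the $d_i$ remain outside the enlarged span.
\end{proof}

\subsection{The valuation theorem}

From here on the basis is even.

\begin{theorem}\label{thm:valuation}
If $d_1+\dots+d_M=0$, then $\nut(D)=M-1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming
Theorem~\ref{thm:valuation}]
We have already seen that the sum must vanish.  If it does, then $D\ne0$ by
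Theorem~\ref{thm:valuation}, and Lemma~\ref{lem:certificate} applies.
\end{proof}

\begin{example}\label{ex:running}
Take $n=3$ and the list $(e_1,\,e_1,\,e_1+e_3,\,e_1+e_3)$.  Every $a_i$ equals
$e_1$, so each of the $24$ enumerations of $H$ gives a cover by two cycles of
length two.  In $16$ of them the labels $1$ and $2$ lie in different cycles.
These cycles are twisted, and the $16$ covers cancel.  The other eight covers
contribute $-1$ each, so $D=-8$.
\end{example}

\section{The signed count as a sum of traces}\label{sec:traces}

Multiplying out gives
\begin{equation}\label{eq:product}
  W(a,\beta)\,W(b,\gamma)=(-1)^{\gamma(a)}\,W(a+b,\beta+\gamma).
\end{equation}
Thus the matrices $\pm W(a,\beta)$ form a group $\Gamma$ in which every square
is $\pm I$ and any two elements commute or anticommute.  The elements
$\pm I=\pm W(0,0)$ have trace $\pm M$.  All the others have trace zero, because
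their diagonal is zero or is, up to sign, a nontrivial character of $H$.

Reordering a product in $\Gamma$ can only change its sign.  So for
$g_1,\dots,g_k\in\Gamma$ we can define the \emph{average sign}, a rational
number $c(g_1,\dots,g_k)\ge0$, by
\begin{equation}\label{eq:c}
  \frac1{k!}\sum_{\rho\in\mathfrak S_k}g_{\rho(1)}\cdots g_{\rho(k)}
  =\pm\,c(g_1,\dots,g_k)\;g_1\cdots g_k .
\end{equation}
It does not depend on the order of the list, and it is $1$ for $k\le1$.  For
$S\subseteq[M]$ put $c_S\coloneqq c(B_i:i\in S)$.

\begin{proposition}\label{prop:average}
We have $\nut(c_S)\ge0$ for every $S\subseteq[M]$, and $\nut(c_{[M]})=0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:valuation}, assuming
Proposition~\ref{prop:average}]
In~\eqref{eq:D}, fix $\sigma$ and sum over $x\in H^M$ first.  The result is a
product over the cycles $(i_1\,\dots\,i_k)$ of $\sigma$ of the factors
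$(-1)^{k-1}\tr(B_{i_1}\cdots B_{i_k})$.  Collect the permutations according to
the partition $\pi$ of $[M]$ into their cycles.  Each cycle on a set $S$ of
size $k$ comes from $k$ orderings of $S$, all with the same trace,
so~\eqref{eq:c} gives
\begin{equation}\label{eq:partitions}
  D=\sum_\pi\prod_{S\in\pi}L_S,\qquad
  L_S=\pm(|S|-1)!\;c_S\,\tr\Bigl(\prod_{i\in S}B_i\Bigr).
\end{equation}
We now use Legendre's formula $\nut(m!)=m-s_2(m)$, where $s_2(m)$ is the number
of ones in the binary expansion of $m$.

If $|S|=k<M$, then $k-1<2^{n-1}-1$, so $s_2(k-1)\le n-2$.  Since the trace is
divisible by $M$,
\[
  \nut(L_S)\ge\bigl(k-1-s_2(k-1)\bigr)+(n-1)\ge k .
\]
Every partition with more than one block therefore contributes a term of
valuation at least $M$.

For the single block $[M]$, note that $\sum_ia_i=0$ by hypothesis and that
$\sum_i\eta_i=0$ because the basis is even.  Hence $B_1\cdots B_M=\pm I$
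by~\eqref{eq:product}, and $L_{[M]}=\pm M!\,c_{[M]}$.  This term has valuation
$\nut(M!)=M-1$, and so does $D$.
\end{proof}

\section{Summation over orderings by pairings}\label{sec:pairings}

We use two immediate properties of the average sign.
\begin{enumerate}[label=(\alph*)]
\item The number $c(g_1,\dots,g_k)$ depends only on which pairs $g_i,g_j$
commute.
\item It does not change when $I$ or $-I$ is added to the list.
\end{enumerate}
A \emph{pairing} of a set is a partition of it into pairs.  Given
$g_1,\dots,g_{2m}\in\Gamma$ and a pairing $P$ of $\{1,\dots,2m\}$, put
\[
  w(P)\coloneqq
  \begin{cases}
    c\bigl(g_ig_j:\{i,j\}\in P\bigr)
      &\text{if $g_ig_j=g_jg_i$ for all $\{i,j\}\in P$,}\\
    0&\text{otherwise.}
  \end{cases}
\]
The following identity comes from cutting an ordering into consecutive pairs.
This device is familiar from the study of sign-imbalance
(see~\cite[Section~3]{Stanley}), and it also forms the lowest level of the
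trees in~\cite{Z}.  What matters here is that the factor on the left is odd.

\begin{lemma}[Pairing identity]\label{lem:pairing}
For suitable signs,
\[
  1\cdot3\cdots(2m-1)\cdot c(g_1,\dots,g_{2m})=\sum_P\pm\,w(P),
\]
where the sum is over the pairings of $\{1,\dots,2m\}$.
\end{lemma}

\begin{proof}
An ordering $\rho$ is specified by the pairing
$P=\{\{\rho(1),\rho(2)\},\{\rho(3),\rho(4)\},\dots\}$, an order of its $m$
pairs, and an order within each pair.  Summing over the orders within the pairs
turns the pair $\{i,j\}$ into the factor $g_ig_j+g_jg_i$, which is $2g_ig_j$ or
$0$.  Summing next over the orders of the pairs, we find that $P$ contributes
$\pm2^mm!\,w(P)\,g_1\cdots g_{2m}$ to the sum in~\eqref{eq:c}.  Finally,
$(2m)!=2^mm!\cdot1\cdot3\cdots(2m-1)$.
\end{proof}

Congruences below are taken in the ring of rationals with odd denominator.

\begin{lemma}\label{lem:delete}
Let $g_1,\dots,g_k\in\Gamma$.
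\begin{enumerate}[label=\textup{(\roman*)}]
\item The number $c(g_1,\dots,g_k)$ has odd denominator.
\item If $k\ge2$ is even and $g_1g_2$ commutes with each of $g_1,\dots,g_k$,
then
\[
  c(g_1,\dots,g_k)\equiv c(g_3,\dots,g_k)\pmod 2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We use induction on $k$, and may assume $k\ge2$.  If $k$ is odd, add $I$ to
the list, using~(b).  In Lemma~\ref{lem:pairing} each nonzero $w(P)$ is the
average sign of a list of length $\lceil k/2\rceil<k$, and the claim follows.

(ii) By hypothesis, $g_1$ and $g_2$ commute with the same members of the list,
and in particular with each other.  By~(a) we may assume that $g_2=g_1$.  Then
exchanging the indices $1$ and $2$ in a pairing $P$ preserves $w(P)$, so the
pairings that do not contain $\{1,2\}$ cancel in twos modulo~$2$.  Each
remaining $P$ consists of $\{1,2\}$ and a pairing $P'$ of $\{3,\dots,k\}$, and
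$w(P)=w(P')$ by~(b), since $g_1g_2=\pm I$.  Applying Lemma~\ref{lem:pairing} to
both lists gives
\[
  c(g_1,\dots,g_k)\equiv\sum_Pw(P)\equiv\sum_{P'}w(P')
  \equiv c(g_3,\dots,g_k)\pmod2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:average}]
The first assertion is Lemma~\ref{lem:delete}(i).  For the second, since the
basis is even, we can number the labels so that
$h_1=h_2\le h_3=h_4\le\dots\le h_{M-1}=h_M$.  Let $j$ be odd.  Then
$\eta_j=\eta_{j+1}$, so
\[
  B_jB_{j+1}=\pm W(a_j+a_{j+1},0).
\]
The vectors $d_j$ and $d_{j+1}$ agree in every coordinate from position $h_j$
on, so $\eta_i(a_j+a_{j+1})=0$ for all $i\ge j$.  By~\eqref{eq:product},
$B_jB_{j+1}$ commutes with each of $B_j,\dots,B_M$.  Lemma~\ref{lem:delete}(ii)
now removes the labels two at a time:
\[
  c_{[M]}\equiv c_{\{3,\dots,M\}}\equiv c_{\{5,\dots,M\}}\equiv\dots
  \equiv c_\emptyset=1\pmod2.\qedhere
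\]
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.  In Example~\ref{ex:running},
the matrix $B_1=B_2$ anticommutes with $B_3=B_4$.  Only the pairing
$\{\{1,2\},\{3,4\}\}$ has $w(P)\ne0$, so $c_{[4]}=1/3$, and the
expansion~\eqref{eq:partitions} becomes
$D=L_{[4]}+L_{\{1,2\}}L_{\{3,4\}}=8+4\cdot(-4)=-8$.

\section{Concluding remarks}\label{sec:conclusion}

The argument also recovers the stronger statement~\cite[Theorem~2.5]{Z}.  By
the proof of Lemma~\ref{lem:certificate}, $D$ is the coefficient of
$t_1\cdots t_M$ in $\det(\sum_it_iB_i)$.  In other words it is the unnormalized
mixed discriminant of the $B_i$, whose expansion in traces is classical.  Write
$\sum_it_iB_i=A+C$, where the skew-symmetric matrix $A$ collects the labels of
height less than $n$ and the symmetric matrix $C$ collects the rest.  The
signed count $Z$ of~\cite{Z} is, up to sign, the coefficient of $t_1\cdots t_M$
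in the Pfaffian of
$\bigl(\begin{smallmatrix}A&C\\-C&A\end{smallmatrix}\bigr)$.  This block matrix
has determinant
\[
  \det(C+\sqrt{-1}\,A)\det(C-\sqrt{-1}\,A)=\det(C+\sqrt{-1}\,A)^2,
\]
so its Pfaffian is $\pm\det(C+\sqrt{-1}\,A)$.  As $A$ involves an even number
of labels, $Z=\pm D$, and Theorem~\ref{thm:valuation} gives $\nut(Z)=M-1$.

Our proof does not yield an efficient algorithm, a problem raised in~\cite{Z}.
The lifting step in Lemma~\ref{lem:certificate} is explicit, so it would be
enough to construct a cycle cover of $H$ without twisted cycles.

\end{document}
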